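\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\s{\sigma}
\def\d{\delta}
\def\e{\varepsilon}
\def\Z{\mathbb Z}
\def\R{\mathbb R}

\begin{document}

\title{On disjoint sections of elliptic fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $k\le 31$ and all sufficiently large $n$, we write the $n$-th power of the boundary multitwist of a $k$-holed torus as a product of $12n$ right-handed Dehn twists about nonseparating curves. This gives $31$ disjoint sections of the elliptic Lefschetz fibration $E(n)\to S^2$. Powers of the relation of Korkmaz and Ozbagci give nine sections, and torsion sections of complex elliptic surfaces give at most $25$. We also show that the maximal number of disjoint smooth sections of $E(2)\to S^2$ is sixteen.
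\end{abstract}

\maketitle

\section{Introduction}

The nine base points of a generic pencil of plane cubics give nine disjoint sections of the elliptic fibration $E(1)\to S^2$. There is no room for a tenth, since $b_2^-(E(1))=9$. The fiber sum $E(n)$ of $n$ copies inherits nine disjoint sections, but now $b_2^-=10n-1$. In this paper we study the maximal number $s(n)$ of pairwise disjoint smooth sections of the Lefschetz fibration $E(n)\to S^2$.

Let $\Gamma_{1,k}$ be the mapping class group of a torus with $k$ boundary components, and let $\d_1,\dots,\d_k$ be the right-handed boundary twists. Let $\Gamma_1^k$ be the mapping class group of a torus with $k$ marked points, each of which is fixed. By a \emph{positive twist} we mean a right-handed Dehn twist about a \emph{nonseparating} curve.

Suppose that a product of $m>0$ positive twists is trivial in $\Gamma_1^k$. In $\Gamma_{1,k}$ the same product equals $\d_1^{n_1}\cdots\d_k^{n_k}$ for some $n_i$. Cap off all boundary components but the $i$-th, and apply the homomorphism $\Gamma_{1,1}\to\Z$ which sends positive twists to $1$ and the boundary twist to $12$. We get $m=12n_i$. Hence, for some $n\ge1$,
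\begin{equation}\label{eq:rel}
t_1t_2\cdots t_{12n}=(\d_1\cdots\d_k)^n\quad\text{in }\Gamma_{1,k}.
\end{equation}
We call this a \emph{relation of degree $n$}, in either group. It defines an elliptic Lefschetz fibration with $12n$ singular fibers and $k$ disjoint sections of square $-n$. By Moishezon's classification \cite{mo} this fibration is isomorphic to $E(n)\to S^2$. Conversely, $k$ disjoint sections of $E(n)$ give a relation \eqref{eq:rel}.

Korkmaz and Ozbagci \cite{ko} found relations of degree one for $k\le9$, and took their powers to get nine sections of $E(n)$. Tanaka \cite{ta} found a second relation for $k=8$. The case $n=1$ is now understood: Hamada and Hayano \cite{hh} classified the holomorphic relations, and Bhupal and Finashin \cite{bf} proved that there are no others. For $n\ge2$ more sections are available from algebraic geometry. Torsion sections are disjoint, and elliptic modular surfaces \cite{sh} have $16$, $18$ and $25$ of them for $n=2$, $3$ and $5$. Over the sphere the torsion group has order at most $25$ \cite{cp}, and we know of no earlier example with more than $25$ disjoint sections. Our main result is the following.

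\begin{theorem}\label{thm:main}
There is an integer $n_0$ such that a relation \eqref{eq:rel} exists for all $n\ge n_0$ and all $1\le k\le31$. In particular, $s(n)\ge31$ for $n\ge n_0$.
\end{theorem}

For small $n$ we have the following complement. Its lower bounds come from the modular surfaces, whose relations we write down. Its upper bound adapts to smooth spheres an argument of Nikulin \cite{ni}.

\begin{theorem}\label{thm:small}
We have $s(2)=16$, $s(3)\ge18$ and $s(5)\ge25$. Moreover, $s(n)\ge16$ for every $n\ge2$.
\end{theorem}

We do not determine $s(n)$ for any $n\ge3$, and we do not know whether $s(n)$ is bounded. For \emph{holomorphic} sections an inequality of Miyaoka gives the bound $35$ for all $n$; see Section~\ref{sec:sections}.

The proof of Theorem~\ref{thm:main} starts from the modular surface of level six. It has $36$ disjoint sections, but its base is a torus, so its monodromy involves a commutator. After six suitable sections are forgotten, one entry of such a commutator can be made to fix a vanishing cycle. Large powers of the twist about this cycle then absorb the commutator, and we get thirty sections over the sphere. Enough twists are left over to create one more section, by a double cover of the lantern relation. Commutators with arbitrarily long positive factorizations were used in genus at least two in \cite{bkm,dkp,bmv}. The idea of adding a hole by a lantern substitution is due to \cite{ko}.

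Background on mapping class groups and Lefschetz fibrations can be found in \cite{fm} and \cite{gs}. A curve and the right-handed Dehn twist about it are denoted by the same letter, and products act from right to left.

\section{Lantern relation and its consequences}\label{sec:lantern}

We work in the mapping class group of a torus with $k$ marked points in which the points may be permuted. It contains $\Gamma_1^k$ as a subgroup of finite index. For two elements $f$ and $g$ we write
\[
f\ge_m g
\]
if $fg^{-1}$ is a product of exactly $m$ positive twists. We write $f\ge g$ if this holds for some $m\ge0$. A conjugate of a positive twist is a positive twist, and therefore
\begin{align*}
f\ge_m g\ \text{ and }\ g\ge_{m'}h\quad&\Longrightarrow\quad f\ge_{m+m'}h,\\
f\ge_m g\ \text{ and }\ f'\ge_{m'}g'\quad&\Longrightarrow\quad ff'\ge_{m+m'}gg'.
\end{align*}
In particular, both sides of an inequality may be multiplied on the left or on the right by any element. A relation of degree $n$ is the statement $1\ge_{12n}1$. So a relation exists exactly when $1\ge c$ for some positive twist $c$.

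The first part of the next lemma is a form of the daisy relation of \cite{pv,emv}.

\begin{lemma}\label{lem:daisy}
Let $c$ be a positive twist in $\Gamma_1^k$.
\begin{enumerate}
\item If the curve $b$ meets $c$ transversely at one point, then $c^k\ge_k(cb)^6$.
\item For every $f\in\Gamma_1^k$ there is $C\ge0$ with $c^C\ge f$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) View the torus as a square with horizontal side $c$ and vertical side $b$. Place the marked points on the vertical midline and number them upwards. Let $c_j$ be a horizontal circle just above the $j$-th point, so that $c_k=c$. Let $\g_j$ bound a neighborhood of the segment through the first $j$ points, so that $\g_1=1$. The one-holed torus relation gives $\g_k=(cb)^6$.

For $1\le j<k$, the curves $c$, $c_{j+1}$ and $\g_j$ bound a three-holed sphere with one marked point. The lantern relation on it reads
\[
c\,c_{j+1}\g_j=\s_j\g_{j+1}c_j,
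\]
where $\s_j$ is nonseparating. Since $c_{j+1}$ commutes with all of these twists, we have $c\,(\g_jc_j^{-1})\ge_1\g_{j+1}c_{j+1}^{-1}$. By induction, $c^{k-1}c_1^{-1}\ge_{k-1}\g_kc^{-1}$. Hence $c^k\ge_1c^kc_1^{-1}\ge_{k-1}\g_k$.

(2) By (1), $c^k\ge b$ whenever $b$ meets $c$ once. Any two nonseparating curves are joined by a sequence of curves in which consecutive ones meet once \cite[Chapter~4]{fm}. So for every positive twist $t$ we have $c^C\ge t$ for some $C$. Also $1\ge t^{-1}$. The claim follows, since positive twists generate the group $\Gamma_1^k$ \cite[Chapter~4]{fm}.
\end{proof}

\begin{lemma}\label{lem:all}
Suppose that $1\ge c$ for some positive twist $c\in\Gamma_1^k$. Then $1\ge f$ for every $f\in\Gamma_1^k$, and there are relations of all sufficiently large degrees in $\Gamma_1^k$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:daisy}(2), $1\ge c^C\ge f$. Next, the hypothesis gives a relation of some degree $n$ with $1\ge_{12n-1}c$. By Lemma~\ref{lem:daisy}(1),
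\[
1\ge_{k(12n-1)}c^k\ge_{k+12}1,
\]
which is a relation of degree $kn+1$. Degrees add when relations are multiplied, and $n$ is coprime to $kn+1$.
\end{proof}

We will use several times the following identity, valid in any group:
\begin{equation}\label{eq:power}
x^Ny^N=\bigl(x^{N-1}(xy)x^{1-N}\bigr)\cdots\bigl(x(xy)x^{-1}\bigr)(xy).
\end{equation}

\begin{lemma}\label{lem:double}
Let $a$ and $a'$ be nonseparating curves bounding an annulus $A$ with exactly four marked points. There are curves $\g_1,\dots,\g_4$ in $A$, each bounding a disk with two marked points, such that
\[
(aa')^n\ge\g_1^n\g_2^n\g_3^n\g_4^n\qquad\text{for all }n\ge1.
\]
\end{lemma}

\begin{proof}
View $A$ as the connected double cover of an annulus with two marked points. Let $z$ be the product of the two boundary twists of the latter annulus. The lantern relation there reads $z=\g\s\tau$. Here $\g$ bounds a disk containing both points, while $\s$ and $\tau$ are core curves separating them. Since $z$ is central, \eqref{eq:power} gives
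\[
z^2=\g\,(\s\g\s^{-1})\,\s^2\tau^2 .
\]

We lift this equality to $A$, taking the lifts which are the identity on $\partial A$. The element $z^2$ lifts to $aa'$. Each of $\s^2$ and $\tau^2$ lifts to one twist about a core curve of $A$, which is a positive twist. The curve $\g$ lifts to two disjoint curves $\g_1,\g_2$, and $\s(\g)$ lifts to two disjoint curves $\g_3,\g_4$. Thus $aa'\ge xy$, where $x=\g_1\g_2$ and $y=\g_3\g_4$. As $aa'$ commutes with $x$, the identity \eqref{eq:power} gives $(aa')^n\ge x^ny^n$.
\end{proof}

\section{Relations on torus with holes}\label{sec:relations}

For a primitive vector $v\in\Z^2$, define the shear $S_v\in SL_2(\Z)$ by
\[
S_v(u)=u+\det(v,u)\,v .
\]
Let $\Lambda\subset\Z^2$ be a sublattice of index $k$, and mark the $k$ integer points of the torus $\R^2/\Lambda$. Let $d$ be the order of $v$ in $\Z^2/\Lambda$. The lines $\det(v,u)\in\Z$ cut the torus into $k/d$ annuli. The map $S_v^d$ fixes their boundaries pointwise and makes one right-handed twist in each. Therefore:
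\begin{equation}\label{eq:shear}
\begin{array}{l}
S_v^d\text{ is the product of the $k/d$ commuting positive twists}\\
\text{about the circles }\det(v,u)\in\Z+\tfrac12 .
\end{array}
\end{equation}
The matrix identities used in this section are verified in the Appendix.

\subsection{Sixteen-, eighteen- and twenty-five-holed tori}\label{sec:modular}
In each row of the following table we have $xyU=1$ in $SL_2(\Z)$. These are monodromies of three of Beauville's elliptic surfaces \cite{be}.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c|c|c|c}
k&n&\Lambda&x&y&U\\ \hline
16&2&4\Z\oplus4\Z&S_{(1,1)}^2&S_{(3,1)}^2&S_{(1,0)}^4S_{(0,1)}^4\\
18&3&3\Z\oplus6\Z&S_{(1,2)}&S_{(2,1)}^2&S_{(1,0)}^3S_{(0,1)}^6\\
25&5&5\Z\oplus5\Z&S_{(1,2)}&S_{(3,1)}&S_{(1,0)}^5S_{(0,1)}^5
\end{array}
\]
By \eqref{eq:power},
\[
x^n\,y^n\;U\,(xUx^{-1})\cdots(x^{n-1}Ux^{1-n})=1 .
\]
The left side is a product of $2n+2$ maps $S_v^d$, where in each of them $d$ is the order of $v$ in $\Z^2/\Lambda$. For $k=18$ this uses that $x$ preserves the parity of the second coordinate. By \eqref{eq:shear} the three products consist of $6\cdot4=24$, $\ 4\cdot6+4\cdot3=36$ and $12\cdot5=60$ positive twists. So we get a relation of degree $n$ in $\Gamma_1^k$ in each case.

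\subsection{Thirty-holed torus}\label{sec:thirty}
Now let $\Lambda=6\Z^2$. We erase the six integer points
\[
(0,0),\ (2,0),\ (4,0),\ (0,1),\ (2,1),\ (4,1)
\]
of $\R^2/\Lambda$, and keep the other thirty marked. Put
\[
\begin{array}{lll}
v_1=(1,0),&v_2=(1,3),&v_3=(-2,-3),\\
w_1=(0,1),&w_2=(-1,-2),&w_3=(1,1),
\end{array}
\]
with indices taken modulo $3$. Then $\det(v_i,w_i)=1$ and $v_{i+1}=v_i+3w_i$. Let
\[
g_i=S_{v_i}^2,\qquad B_i=S_{w_i}^6 .
\]
Each $2v_i$ is congruent to $(2,0)$ modulo $\Lambda$. So $g_i$ moves each integer point by a multiple of $(2,0)$, and it preserves the set of marked points. By \eqref{eq:shear}, each of $g_i^3$ and $B_i$ is a product of six commuting positive twists. We have
\begin{equation}\label{eq:hex}
g_1B_1\,g_2B_2\,g_3B_3=1 .
\end{equation}

For each $i$ we use two systems of coordinates, given by
\[
u=xv_i+yw_i=xv_{i+1}+y'w_i,\qquad y'=y-3x .
\]
Thus $y=\det(v_i,u)$ and $y'=\det(v_{i+1},u)$. The map $g_i$ is $(x,y)\mapsto(x+2y,y)$, and $g_{i+1}$ is $(x,y')\mapsto(x+2y',y')$.

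The six twists of $B_i$ are supported in the strips $j\le x\le j+1$. On such a strip the twist is $(x,y)\mapsto(x,y-6(x-j))$. Let $B_i^{\rm odd}$ and $B_i^{\rm even}$ be the products of the three twists with $j$ odd and with $j$ even. We set
\[
\e_1=B_1^{\rm odd},\qquad\e_2=B_2^{\rm odd},\qquad\e_3=B_3^{\rm even},
\]
and
\[
\phi_i=g_i^{-1}\,\e_ig_{i+1}\e_i^{-1},\qquad
\phi_i'=g_{i+1}\,\e_i^{-1}g_i^{-1}\e_i .
\]
These two elements are conjugate: $\phi_i'=f_i\phi_if_i^{-1}$, where $f_i=\e_i^{-1}g_i$.

\begin{lemma}\label{lem:step}
For each $i$ we have $\phi_{i-1}'\ge_{18}g_i^3\phi_i$.
\end{lemma}

\begin{proof}
Rotating \eqref{eq:hex} cyclically gives $g_iB_i\,g_{i+1}B_{i+1}\,g_{i-1}B_{i-1}=1$. We have $B_i\ge_3\e_i$, $\ B_{i-1}\ge_3\e_{i-1}$ and $B_{i+1}\ge_{12}\e_i^{-1}\e_{i-1}^{-1}$. Hence
\[
1\ge_{18}\bigl(g_i\e_ig_{i+1}\e_i^{-1}\bigr)\bigl(\e_{i-1}^{-1}g_{i-1}\e_{i-1}\bigr).
\]
Multiply on the left by $g_i$ and on the right by $\e_{i-1}^{-1}g_{i-1}^{-1}\e_{i-1}$.
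\end{proof}

Consider the four circles
\[
\begin{array}{ll}
\a_1:\ \det(v_1,u)=\frac12,\qquad&\b_1:\ \det(v_1,u)=\frac32,\\[3pt]
\a_2:\ \det(v_2,u)=-\frac12,&\b_2:\ \det(v_2,u)=\frac12 .
\end{array}
\]
For $i=1,2$, the twists $\a_i$ and $\b_i$ are two distinct factors among the six twists of $g_i^3$. The next lemma is the reason for erasing the six points.

\begin{lemma}\label{lem:fix}
For $i=1,2$, the class $\phi_{i-1}'$ preserves the curve $\a_i$, and $\phi_i$ preserves the curve $\b_i$.
\end{lemma}

\begin{proof}
Fix an index $i\in\{1,2,3\}$ and its coordinates. For $r,s\in\Z+\frac12$, let $Z(r,s)$ be the zigzag curve which is the graph of the piecewise linear function with $y=r$ at even $x$ and $y=s$ at odd $x$. Define $Z'(r,s)$ in the same way, with $y'$ in place of $y$. We use three facts.

\smallskip
(a) $B_i^{\rm odd}(Z'(r,s))=Z(r,s+3)$ and $B_i^{\rm even}(Z'(r,s))=Z(r,s-3)$. Indeed, $y=y'+3x$ increases by an extra $3$ across each strip, and a twist subtracts $6$.

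\smallskip
(b) If $|r-s|\le1$, then $g_i$ preserves $Z(r,s)$ and $g_{i+1}$ preserves $Z'(r,s)$, up to isotopy. To see this, note that $Z(r,s)$ lies in a strip $|y-j|\le\frac12$ with $j\in\Z$. The map $g_i$ is isotopic, relative to the lines $y\in\Z$, to a map which translates this strip by $(2j,0)$. The curve is invariant under that translation. The same argument applies to $Z'(r,s)$.

\smallskip
(c) If the three points with $x$ even at height $r+\frac12$ have been erased, then $Z(r,s)$ is isotopic to $Z(r+1,s)$. The same holds for odd $x$ and $s$, and for $Z'$.

\smallskip
The erased points are $0$ and $(0,1)=w_1=v_2+w_2=-v_3-2w_3$, together with their translates by even multiples of $v_i$. So, modulo $6$, they have the following coordinates.
\[
\begin{array}{c|l|l}
i&\hfil(x,y)&\hfil(x,y')\\ \hline
1&(\text{even},0),\ (\text{even},1)&(\text{even},0),\ (\text{even},1)\\
2&(\text{even},0),\ (\text{odd},1)&(\text{even},0),\ (\text{odd},-2)\\
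3&(\text{even},0),\ (\text{odd},-2)&(\text{even},0),\ (\text{odd},1)
\end{array}
\]
Using (a), and then (c) twice in each line, we find the following.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{lll}
i=1:\quad&\b_1=Z(\frac32,\frac32),\quad&\e_1^{-1}(\b_1)=Z'(\frac32,-\frac32)\simeq Z'(-\frac12,-\frac32),\\
i=1:&\a_2=Z'(-\frac12,-\frac12),\quad&\e_1(\a_2)=Z(-\frac12,\frac52)\simeq Z(\frac32,\frac52),\\
i=2:&\b_2=Z(\frac12,\frac12),&\e_2^{-1}(\b_2)=Z'(\frac12,-\frac52)\simeq Z'(-\frac12,-\frac32),\\
i=3:&\a_1=Z'(\frac12,\frac12),&\e_3(\a_1)=Z(\frac12,-\frac52)\simeq Z(-\frac12,-\frac32).
\end{array}
\]
Now (b) shows, for $i=1,2$, that $g_{i+1}$ preserves $\e_i^{-1}(\b_i)$ and $g_{i-1}$ preserves $\e_{i-1}(\a_i)$. Since $g_i$ preserves both $\a_i$ and $\b_i$, the lemma follows.
\end{proof}

\begin{proposition}\label{prop:thirty}
Let $a$ and $a'$ be disjoint nonseparating curves on a torus with thirty marked points. There are positive integers $n$ and $N$ with $4N>n$ such that
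\[
1\ge_{12n-2N}(aa')^N\quad\text{in }\Gamma_1^{30}.
\]
\end{proposition}

\begin{proof}
For $i=1,2$, Lemma~\ref{lem:step} gives $\a_i^{-1}\phi_{i-1}'\ge_{22}\b_i\phi_i$. It also gives $\phi_2'\ge_{24}\phi_3$. We raise these inequalities to a power $M\ge1$. By Lemma~\ref{lem:fix} the two factors on each side commute, so
\begin{align*}
f_1\phi_1^Mf_1^{-1}&\ge_{22M}\a_2^M\b_2^M\phi_2^M,\\
f_2\phi_2^Mf_2^{-1}&\ge_{24M}\phi_3^M,\\
f_3\phi_3^Mf_3^{-1}&\ge_{22M}\a_1^M\b_1^M\phi_1^M .
\end{align*}
Put $\phi=\phi_1$. Choose $m\ge1$ such that $\psi=(f_3f_2f_1)^m$ fixes each marked point. Applying the three inequalities in turn, $m$ times over, we get
\begin{equation}\label{eq:comm}
\psi\phi^M\psi^{-1}\ge_{68mM}z_1^Mz_2^M\cdots z_{4m}^M\,\phi^M .
\end{equation}
Here the $z_j$ are positive twists which do not depend on $M$, and $z_{4m}=\b_1$.

We first remove the commutator. By Lemma~\ref{lem:daisy}(2) there is $C$ with $\b_1^C\ge\psi$ and $\b_1^C\ge\psi^{-1}$. Since $\b_1$ commutes with $\phi$,
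\[
\b_1^{2C}\phi^M=\b_1^C\phi^M\b_1^C\ \ge\ \psi\phi^M\psi^{-1}\ \ge\ \b_1^M\phi^M .
\]
Taking $M=2C+1$ gives $1\ge\b_1$. By Lemma~\ref{lem:all} we now have $1\ge f$ for every $f\in\Gamma_1^{30}$. Consequently, for every such $f$ there is a number $C_f$ with
\begin{equation}\label{eq:conj}
h\ge_{C_f}fhf^{-1}\qquad\text{for all }h .
\end{equation}

Next we collect the powers $z_j^M$. Apply \eqref{eq:conj} to $f=\psi$ and $h=\phi^M$, combine with \eqref{eq:comm}, and cancel $\phi^M$. This gives
\[
1\ge_{68mM+C_\psi}z_1^M\cdots z_{4m}^M .
\]
All positive twists are conjugate in $\Gamma_1^{30}$. So by \eqref{eq:conj} we can replace $z_1,\dots,z_{2m}$ by $a$ and the remaining $z_j$ by $a'$. We obtain
\[
1\ge_{68mM+C'}(aa')^{2mM},
\]
where $C'$ does not depend on $M$. Let $N=2mM$. The resulting relation has $72mM+C'$ twists, so its degree is $n=6mM+C'/12$. Thus $4N-n=2mM-C'/12$, which is positive for large $M$.
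\end{proof}

\subsection{Thirty-one-holed torus}

\begin{proposition}\label{prop:thirtyone}
There is a positive twist $a\in\Gamma_1^{31}$ with $1\ge a$.
\end{proposition}

\begin{proof}
On a torus with $31$ marked points, choose nonseparating curves $a$ and $a'$ bounding an annulus with four marked points. Let $\g_1,\dots,\g_4$ be as in Lemma~\ref{lem:double}. Remove the disk bounded by $\g_i$ and small disks around the other $29$ marked points. What remains is a thirty-holed torus $F_i$, which $a\cup a'$ cuts into two annuli with $3$ and $27$ holes. The four triples $(F_i,a,a')$ are therefore diffeomorphic, preserving orientation.

Proposition~\ref{prop:thirty} and \eqref{eq:rel} give integers $n$ and $N$ with $4N>n$, the same for all $i$, such that in the mapping class group of $F_i$ the element $(\d_1\cdots\d_{30})^n(aa')^{-N}$ is a product of positive twists. In $\Gamma_1^{31}$ one boundary twist of $F_i$ becomes $\g_i$, and the others become trivial. Hence
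\[
\g_i^n\ge(aa')^N\qquad(i=1,2,3,4).
\]
By Lemma~\ref{lem:double},
\[
(aa')^n\ge\g_1^n\g_2^n\g_3^n\g_4^n\ge(aa')^{4N}.
\]
Therefore $1\ge(aa')^{4N-n}\ge a$.
\end{proof}

\noindent{\bf Remark.} This argument stops at $k=31$. The relations of Proposition~\ref{prop:thirty} contain about $2n/3$ twists along $a$ and $a'$. Adding a hole lowers the ratio of this number to the degree by $1/2$, so there are not enough twists to do it twice.

\section{Sections of the elliptic fibrations}\label{sec:sections}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:thirtyone} and Lemma~\ref{lem:all}, the group $\Gamma_1^{31}$ has relations of all sufficiently large degrees. Forgetting marked points gives relations of the same degrees for every $k\le31$. As explained in the Introduction, each of them has the form \eqref{eq:rel} and gives $k$ disjoint sections of $E(n)\to S^2$.
\end{proof}

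\begin{proof}[Proof of Theorem~\ref{thm:small}]
Section~\ref{sec:modular} gives $s(2)\ge16$, $s(3)\ge18$ and $s(5)\ge25$. Every $n\ge2$ is a sum of $2$'s and $3$'s, so multiplying relations gives $s(n)\ge16$.

Suppose that $X=E(2)$ has seventeen disjoint sections $\Sigma_1,\dots,\Sigma_{17}$. These are smooth spheres of square $-2$. Their classes span an isotropic subspace of $H_2(X;\Z/2)$, which has dimension $22$ and a nondegenerate intersection form. So they span a subspace of dimension at most $11$. The subsets $I\subset\{1,\dots,17\}$ for which $\sum_{i\in I}[\Sigma_i]$ is even therefore form a $\Z/2$-vector space $V$ of dimension at least $6$.

Let $I\in V$ be nonempty, and let $Y$ be the double cover of $X$ branched along the spheres $\Sigma_i$ with $i\in I$. The signature of $Y$ is $2(-16)+|I|$, and the branch spheres lift to spheres of square $-1$. Blowing these down gives a closed manifold $Y'$ of signature $-32+2|I|$. The complement of finitely many points in $Y'$ covers an open subset of the spin manifold $X$, so $Y'$ is spin. By Rochlin's theorem, $|I|$ is $8$ or $16$.

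Two distinct subsets of size $16$ would have a sum of size $2$, so $V$ has at most one element of size $16$. Choose a $5$-dimensional subspace of $V$ which avoids it. The sizes of the elements of this subspace add up to $31\cdot8=248$. But each index belongs to either $0$ or $16$ of these elements, and $248$ is not divisible by $16$. This contradiction shows that $s(2)\le16$.
\end{proof}

\noindent{\bf Remark.} Suppose that a complex elliptic surface $E(n)\to\mathbb CP^1$ with $n\ge2$ has $k$ disjoint holomorphic sections. Contracting them gives $k$ cyclic quotient singularities of order $n$. Miyaoka's inequality \cite{mi} then reads
\[
k\Bigl(2-\frac1n\Bigr)\le12n-\frac{k(n-2)^2}{3n},
\qquad\text{that is,}\qquad
k\le\frac{36n^2}{(n+1)^2}<36 .
\]
The relations of Section~\ref{sec:modular} attain this bound for $n=2$ and $n=5$. We do not know whether it holds for smooth sections, nor whether the sections of Theorem~\ref{thm:main} can be holomorphic. If it does hold, then $31\le s(n)\le35$ for all large $n$.

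\medskip
\noindent{\bf Remark.} Lemma~\ref{lem:step} remains true when all $36$ integer points are marked. So in $\Gamma_1^{36}$ the commutator $\psi\phi^M\psi^{-1}\phi^{-M}$ is a product of $72mM$ positive twists, for suitable $m$ and every $M$. Write $\psi$ as a word of length $\ell$ in positive twists and their inverses. Then the inverse commutator $(\phi^M\psi\phi^{-M})\psi^{-1}$ is a word with exactly $\ell$ left-handed twists. Hence there are achiral elliptic Lefschetz fibrations over $S^2$ with $36$ disjoint sections, arbitrarily many positive critical points, and only $\ell$ negative ones.

\section{Appendix}

Here we check the matrix identities of Section~\ref{sec:relations}. We have
\[
S_{(p,q)}^d=\begin{pmatrix}1-dpq&dp^2\\-dq^2&1+dpq\end{pmatrix},
\qquad
\bigl(S_{(1,0)}^dS_{(0,1)}^e\bigr)^{-1}=\begin{pmatrix}1&-d\\e&1-de\end{pmatrix}.
\]
The identities $xy=U^{-1}$ of Section~\ref{sec:modular} are
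\begin{align*}
\begin{pmatrix}-1&2\\-2&3\end{pmatrix}\begin{pmatrix}-5&18\\-2&7\end{pmatrix}&=\begin{pmatrix}1&-4\\4&-15\end{pmatrix},\\
\begin{pmatrix}-1&1\\-4&3\end{pmatrix}\begin{pmatrix}-3&8\\-2&5\end{pmatrix}&=\begin{pmatrix}1&-3\\6&-17\end{pmatrix},\\
\begin{pmatrix}-1&1\\-4&3\end{pmatrix}\begin{pmatrix}-2&9\\-1&4\end{pmatrix}&=\begin{pmatrix}1&-5\\5&-24\end{pmatrix}.
\end{align*}
For \eqref{eq:hex}, let
\[
R=\begin{pmatrix}1&-1\\3&-2\end{pmatrix},\qquad\text{so that}\qquad
g_1B_1R=\begin{pmatrix}-5&7\\-3&4\end{pmatrix}.
\]
Both matrices have trace $-1$, hence order three. Moreover $Rv_i=v_{i+1}$ and $Rw_i=w_{i+1}$, so $Rg_iB_iR^{-1}=g_{i+1}B_{i+1}$. Therefore
\[
g_1B_1\,g_2B_2\,g_3B_3=(g_1B_1R)^3R^{-3}=1 .
\]

\begin{thebibliography}{99}

\bibitem{bkm} R.~\.I. Baykur, M.~Korkmaz and N.~Monden, \emph{Sections of surface bundles and Lefschetz fibrations}, Trans. Amer. Math. Soc. 365 (2013); arXiv:1110.1224.

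\bibitem{bmv} R.~\.I. Baykur, N.~Monden and J.~Van Horn-Morris, \emph{Positive factorizations of mapping classes}, Algebr. Geom. Topol. 17 (2017); arXiv:1412.0352.

\bibitem{be} A.~Beauville, \emph{Les familles stables de courbes elliptiques sur $\mathbf P^1$ admettant quatre fibres singuli\`eres}, C. R. Acad. Sci. Paris 294 (1982), 657--660.

\bibitem{bf} M.~Bhupal and S.~Finashin, \emph{Monodromy factorizations of lines on del Pezzo surfaces}, arXiv:2503.23382.

\bibitem{cp} D.~Cox and W.~Parry, \emph{Torsion in elliptic curves over $k(t)$}, Compositio Math. 41 (1980), 337--354.

\bibitem{dkp} E.~Dalyan, M.~Korkmaz and M.~Pamuk, \emph{Arbitrarily long factorizations in mapping class groups}, arXiv:1309.3778.

\bibitem{emv} H.~Endo, T.~Mark and J.~Van Horn-Morris, \emph{Monodromy substitutions and rational blowdowns}, J. Topol. 4 (2011), 227--253.

\bibitem{fm} B.~Farb and D.~Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

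\bibitem{gs} R.~Gompf and A.~Stipsicz, \emph{4-manifolds and Kirby calculus}, Grad. Stud. Math. 20, Amer. Math. Soc., 1999.

\bibitem{hh} N.~Hamada and K.~Hayano, \emph{Classification of genus-1 holomorphic Lefschetz pencils}, Turkish J. Math. 45 (2021), 1079--1119.

\bibitem{ko} M.~Korkmaz and B.~Ozbagci, \emph{On sections of elliptic fibrations}, Michigan Math. J. 56 (2008); arXiv:math/0604516.

\bibitem{mi} Y.~Miyaoka, \emph{The maximal number of quotient singularities on surfaces with given numerical invariants}, Math. Ann. 268 (1984), 159--171.

\bibitem{mo} B.~Moishezon, \emph{Complex surfaces and connected sums of complex projective planes}, Lecture Notes in Math. 603, Springer, 1977.

\bibitem{ni} V.~Nikulin, \emph{On Kummer surfaces}, Math. USSR Izv. 9 (1975), 261--275.

\bibitem{pv} O.~Plamenevskaya and J.~Van Horn-Morris, \emph{Planar open books, monodromy factorizations and symplectic fillings}, Geom. Topol. 14 (2010), 2077--2101.

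\bibitem{sh} T.~Shioda, \emph{On elliptic modular surfaces}, J. Math. Soc. Japan 24 (1972), 20--59.

\bibitem{ta} S.~Tanaka, \emph{On sections of hyperelliptic Lefschetz fibrations}, Algebr. Geom. Topol. 12 (2012); arXiv:1201.4797.

\end{thebibliography}

\end{document}
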